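# Unbounded perfect key from qubit channel assemblages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banacki, Ramanathan and Horodecki showed that steering of a qubit channel can provide one bit of key that is perfectly secret against a no-signaling eavesdropper. We show that the same scenario, still with a qubit channel and two settings per party, provides a perfect key of any length. Our quantum channel assemblages are exposed extreme points of the asymmetric no-signaling set, and the key stays perfect when only the input qubit, or only the output qubit, is trusted. With no trusted system, we prove that no finite quantum correlation provides even one perfect bit, which answers a question of the same authors. Finally, with more settings, we obtain a robustness bound independent of the key length, and a protocol for devices with memory in which the number of trusted qubits depends only on the security parameter.

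*Introduction.-* Non-local correlations can protect a key from an adversary who is limited only by the no-signaling principle [1]. Chained Bell inequalities bring the key close to perfect as the number of settings grows [1–3], and certain multipartite tests approach a perfect random bit as the number of parties grows [4]. Exact secrecy in a finite experiment is more delicate. Extreme points of the no-signaling set are uncorrelated with any adversary, but quantum theory realizes no non-local extreme box [5].

This obstruction disappears once a qubit is trusted [6]. Building on channel steering [7] and post-quantum steering [8], Banacki, Ramanathan and Horodecki [9] introduced an operationally bipartite, asymmetric scenario. They found in it a qubit channel assemblage with exactly one perfect key bit and, separately, an extreme point with binary outcomes. They asked for concrete protocols, and whether a perfect key can come from bipartite quantum correlations alone. Related steering schemes produce one random bit against no-signaling adversaries [10], or unbounded local randomness against quantum adversaries by sequential measurements [11].

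In this paper we determine how much perfect key the asymmetric scenario allows: none without a trusted system, and an unlimited amount with a single trusted qubit. We first recall the scenario and construct extreme points with arbitrarily many outcomes. Next we reduce the trust to one qubit and show that it cannot be removed. Finally, we treat imperfect devices.

The construction uses three known ideas. Rank-one entries restrict convex decompositions, as in the inflexible assemblages of [6]. Overlapping two-dimensional blocks can certify a large system, as in quantum self-testing [12]. Untrusted measurements can be probed with trusted quantum inputs [13].

*Asymmetric channel assemblages and no-signaling attacks.-* Alice's untrusted device has setting $x$ and outcome $a$, and Bob's has setting $y$ and outcome $b$. Bob also supplies a trusted input system $C$ and receives a trusted output system $\tilde C$. The experiment is described by completely positive maps $\Lambda_{ab|xy}$ from $C$ to $\tilde C$. We work with their Choi matrices
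$$\sigma_{ab|xy}=(\mathrm{id}\otimes\Lambda_{ab|xy})(|\phi^+\rangle\langle\phi^+|)$$
on $H_C\otimes H_{\tilde C}$, where $|\phi^+\rangle$ is the normalized maximally entangled state.

By [9], a family of positive operators $\Sigma=\{\sigma_{ab|xy}\}$ is an *asymmetric no-signaling channel assemblage* exactly when
$$\sum_a\sigma_{ab|xy}\ \text{ is independent of }x,\tag{1}$$
$$\sum_b\mathrm{Tr}_{\tilde C}\,\sigma_{ab|xy}\ \text{ is independent of }y,\tag{2}$$
and $\sum_{a,b}\sigma_{ab|xy}$ is the Choi matrix of a fixed channel. It is *quantum* if it arises from a shared state, a fixed interaction with $C$, and subsequent local measurements. It is *local* if $\sigma_{ab|xy}=\sum_\lambda p_\lambda(a|x)p_\lambda(b|y)\sigma_\lambda$ with $\sigma_\lambda\ge0$.

**Definition 1.** An *attack* on $\Sigma$ consists, for each setting $z$ of the eavesdropper, of a decomposition $\sigma_{ab|xy}=\sum_e\sigma^{e|z}_{ab|xy}$ into families of positive operators obeying (1) and (2). We call these families *branches*. A key is *perfect* if, for every attack and conditioned on every $e,z$, the values held by Alice and Bob are equal and uniformly distributed.

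This includes the convex decompositions considered in [9]. A branch need not sum to a multiple of a channel, so the eavesdropper may also interact with the input.

*Quantum realization of extreme points with many outcomes.-* Define two orthonormal qubit bases
$$|f^0_0\rangle=|+\rangle,\quad |f^0_1\rangle=|-\rangle,\qquad |f^1_0\rangle=\frac{\sqrt3|0\rangle+i|1\rangle}{2},\quad |f^1_1\rangle=\frac{i|0\rangle+\sqrt3|1\rangle}{2},$$
and the orthonormal two-qubit basis
$$|u_{mn}\rangle=\frac{|f^0_m\rangle|0\rangle+(-1)^n|f^1_m\rangle|1\rangle}{\sqrt2},\qquad m,n\in\{0,1\}.$$

**Example 2.** Fix $K\ge2$ and a set of settings $S\subseteq\mathbb Z_K$ containing $0$ and $1$. For $j\in\mathbb Z_K$ and $x\in S$, define an isometry $T_{j|x}:\mathbb C^2\to\mathbb C^K\otimes\mathbb C^2$ by
$$T_{j|x}|s\rangle=|j+sx\rangle|s\rangle .$$
For fixed $x$, the ranges of these isometries are orthogonal and span the whole space. Let $(V_0,V_1,V_2,V_3)=(I,X,Y,Z)$. Let $\mathsf H_0$ be the Hadamard gate, put $\mathsf H_y=I$ for $y\ne0$, and set $W_{r|y}=\mathsf H_yV_r$.

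The devices share a maximally entangled state of two copies of $\mathbb C^K\otimes\mathbb C^2\otimes\mathbb C^2$. The interaction swaps the input qubit with Bob's last qubit, which becomes the output $\tilde C$. The devices then measure in the bases
$$(T_{j|x}\otimes I)|\overline{u}_{mn}\rangle\ \ \text{(Alice)},\qquad (T_{l|y}\otimes\overline W_{r|y})|\phi^+\rangle\ \ \text{(Bob)},$$
where the bar denotes complex conjugation. The outcomes are $a=(j,m,n)$ and $b=(l,r)$. We call $j$ and $l$ the *labels*.

The Choi matrices of this quantum channel assemblage $\Sigma_K$ are (see Appendix A)
$$\sigma_{ab|xy}=\frac1{16K}(W_{r|y}D\otimes I)|u_{mn}\rangle\langle u_{mn}|(DW_{r|y}^\dagger\otimes I),\tag{3}$$
where
$$D=T_{j|x}^\dagger T_{l|y}=\begin{cases}I& x=y,\ j=l,\\ |0\rangle\langle0|& x\ne y,\ j=l,\\ |1\rangle\langle1|& x\neq y,\ j+x=l+y,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$
For $x=y$ the labels are equal and uniform on $\mathbb Z_K$, whatever the input state.

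Our main result, proved in Appendix A, is that no eavesdropper can be correlated with this assemblage.

**Theorem 3.** *For every $K\ge2$ and every $S$ as above, in particular for $S=\{0,1\}$, each branch of an attack on $\Sigma_K$ is a scalar multiple of $\Sigma_K$. Moreover, $\Sigma_K$ is non-local and is an exposed extreme point of the set of asymmetric no-signaling channel assemblages. For $x=y$ the labels form a perfect key of $\log_2K$ bits.*

Bob can also feed in half of $|\phi^+\rangle$ and measure the other half, together with $\tilde C$, in the basis $(W_{r|y}\otimes I)|u_{mn}\rangle$. For $x=y$ he then learns $m$ and $n$ as well, so Alice's entire outcome becomes perfect key.

*Perfect key with and without a trusted qubit.-* Let Bob's untrusted device itself measure $\tilde C$ in the computational basis, with result $w$. His outcome is now $b=(l,r,w)$, and we obtain the single-qubit operators
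$$\tau_{ab|xy}=\frac1{32K}W_{r|y}D|f^w_m\rangle\langle f^w_m|DW_{r|y}^\dagger .\tag{5}$$
This family has two readings. With $(d_C,d_{\tilde C})=(2,1)$, it describes a trusted input qubit and purely classical outputs. With $(d_C,d_{\tilde C})=(1,2)$, the device prepares $|\phi^+\rangle$, uses one half as its input, and releases the other as a trusted output. In both readings every branch $\tau'$ satisfies
$$\sum_a\tau'_{ab|xy}\text{ is independent of }x,\qquad \sum_b\mathrm{Tr}\,\tau'_{ab|xy}\text{ is independent of }y.\tag{6}$$

**Theorem 4.** *In either reading of (5), the labels for $x=y$ form a perfect key of $\log_2K$ bits. This holds even when the branches are required only to be positive and to obey (6).*

Given Bob's outcome, Alice's setting selects one of two incompatible bases in which the trusted qubit must be diagonal. The qubit is therefore maximally mixed in every branch. This balances the weights of overlapping blocks $T_{j|x}$, and the overlaps connect all $K$ labels. Appendix B gives the proof and extends it to a conference key for any number of parties.

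We now remove the trusted qubit. The result of [5] does not settle this case, since a non-extreme point can carry a perfect key, as the example in [9] does. Nor does the impossibility of certifying that all outcomes are jointly uniform [14].

Consider a quantum correlation
$$P(\mathbf a|\mathbf x)=\langle\psi|M_{\mathbf a|\mathbf x}|\psi\rangle,\qquad M_{\mathbf a|\mathbf x}=\prod_k M^{(k)}_{a_k|x_k},$$
of finitely many devices with finite alphabets. The dimension is arbitrary, and POVMs of different devices are only required to commute. The devices are distributed among two or more laboratories. In a *protocol*, the laboratories query their devices, possibly adaptively, using independent private randomness and public discussion. They may abort. Any finite number of copies of a correlation is covered by this description.

**Theorem 5.** *Suppose that, given some public transcript of positive probability, two laboratories output bits that always agree and take both values with positive probability. Then $P=\frac12(P_++P_-)$ for no-signaling correlations $P_\pm$ under which the bit has different distributions given that transcript.*

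The proof is in Appendix C. An eavesdropper who knows the sign is correlated with the bit, so the perfect-key question of [9] has a negative answer, for any number of parties.

**Corollary 6.** *Quantum channel assemblages with finite alphabets provide no perfect key if $d_C=d_{\tilde C}=1$. For every other pair $(d_C,d_{\tilde C})$ they provide perfect keys of arbitrary length, in a single use and with two settings per party.*

Indeed, the first claim is Theorem 5. For the second, apply Theorem 4 on a qubit subspace of one trusted system, and put the other trusted system in a fixed state.

*Imperfect devices and a key distribution protocol.-* We now take $S=\mathbb Z_K$ and trust only the input qubit. The actual devices are described by arbitrary positive operators $\hat\tau_{ab|xy}$ obeying (6) and $\sum_{a,b}\hat\tau_{ab|xy}=I/2$. On input $\rho$ they give $(a,b)$ with probability $2\mathrm{Tr}(\hat\tau_{ab|xy}\rho^T)$. Branches need only be positive and obey (6).

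In a *test round*, the settings are a uniform pair with $x=y$ or a uniform pair with $x\ne y$, each with probability $1/2$. Bob's input is chosen uniformly from the twelve pure states with Bloch vectors
$$\pm(1,0,0),\quad\pm(0,0,1),\quad\left(0,\pm\tfrac{\sqrt3}2,\pm\tfrac12\right),\quad\left(\pm\tfrac12,\pm\tfrac{\sqrt3}2,0\right).\tag{7}$$
The test *fails* if the recorded event has probability zero for the ideal devices (5).

In a *key round*, $x=y$ is uniform, the input is $I/2$, and the labels are the keys. We measure the quality of the key by the distinguishing advantage used in [3],
$$\Delta=\frac1{2K}\sum_{x,j,l}\max_z\sum_e\Big|P(j,l,e|x,z)-\frac{\delta_{jl}}KP(e|z)\Big| .$$
Here the eavesdropper's setting may depend on $x$ and even on the keys.

**Theorem 7.** *If the test fails with probability $f$, then $\Delta\le37\sqrt f$ for every attack and every $K$. The exponent $1/2$ is optimal.*

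To obtain a protocol we borrow the random stopping rule of [3]. The parties choose $N'$ uniformly from $\{1,\dots,N\}$. They run $N'-1$ public test rounds, abort at the first failure, and otherwise end with one key round.

The devices may have memory and may know the whole record of earlier rounds. We assume that, conditioned on each such record, the next round and the eavesdropper's final measurement are described by devices and an attack as above, independently of $N'$. As in [3], the devices stay isolated and are not reused afterwards.

**Corollary 8.** *The protocol uses at most $N$ trusted qubits and never aborts with the ideal devices. For every key length $\log_2K$, the advantage in distinguishing it from the same protocol with the final keys replaced by an ideal key is at most $37/\sqrt N$.*

Both statements are proved in Appendix D.

*Discussion.-* A single trusted qubit raises the available perfect key against no-signaling adversaries from zero to an arbitrary amount. Only the untrusted part of the experiment grows with the key length. With a trusted qubit channel, the key comes from an exposed point of the asymmetric set with two settings per party.

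Some questions remain. Our bound independent of $K$ uses $K$ settings, and we have not determined the best robustness with a fixed number of settings. The protocol is useful only when honest devices fail a test with probability small compared with $1/N$, so tolerance of constant noise is open. It would also be interesting to find which entangled states give extreme asymmetric assemblages.

## Appendix A: Proof of Theorem 3

We first verify (3). Feed in half of $|\phi^+\rangle$ and call the other half $C$. Bob's outcome $(l,r)$ leaves Alice's first two registers and $C$ in the vector $(4K)^{-1/2}(T_{l|y}\otimes W_{r|y})|\phi^+\rangle$. Her last qubit and $\tilde C$ are in the state $|\phi^+\rangle$. Her outcome $(j,m,n)$ then leaves $C\tilde C$ in the vector $(16K)^{-1/2}(W_{r|y}D\otimes I)|u_{mn}\rangle$, which gives (3).

**Lemma 9.** *Let $0<\kappa<1$. Suppose real numbers $c_x(j)$, for $x\in S$ and $j\in\mathbb Z_K$, satisfy*
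$$c_x(j)=\kappa\, c_y(j)+(1-\kappa)\,c_y(j+x-y)\quad\text{whenever }x\ne y.$$
*Then they are all equal.*

*Proof.* If the maximum is attained at $c_x(j)$, both numbers on the right also attain it. Hence $c_y(j)$ is maximal for every $y$. Taking $(x,y)=(1,0)$ shows that $c_0(j+1)$ is maximal too. Repeating the argument covers all $j$. ∎

We need three properties of the basis $u_{mn}$.

(i) Put $|g^s_{mn}\rangle=(\langle s|\otimes I)|u_{mn}\rangle$. For each $s$, the four operators $|g^s_{mn}\rangle\langle g^s_{mn}|$ sum to $I$ and are linearly independent. Indeed, the vectors are nonzero multiples of $|0\rangle\pm\sqrt{3/2}\,|1\rangle$ and $|0\rangle\pm(i/\sqrt2)|1\rangle$. Differences within these two pairs of operators give multiples of $X$ and $Y$, and sums give two independent diagonal matrices.

(ii) For all $n,n'$,
$$\langle u_{0n}|Z\otimes I|u_{1n'}\rangle=\tfrac12\left(1+(-1)^{n+n'}\tfrac{i\sqrt3}{2}\right)\ne0 .$$

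(iii) The reduced state $\rho$ of $|u_{00}\rangle$ on the first qubit has Bloch vector $(\frac12,\frac{\sqrt3}4,\frac14)$. Its diagonal entries are $\frac58$ and $\frac38$.

Let $\sigma'$ be any family of positive operators obeying (1) and (2), with each entry supported in the range of the corresponding entry of $\Sigma_K$. Every branch has this property. The entries of $\Sigma_K$ have rank at most one, so $\sigma'_{ab|xy}=c_{ab|xy}\sigma_{ab|xy}$. We show that the coefficients of all nonzero entries coincide.

*Step 1: the coefficients do not depend on $a,x$.* Fix $y$, $b=(l,r)$ and $x\ne y$. Compare Alice's settings $y$ and $x$ in (1), and remove the unitary $W_{r|y}$. By (4),
$$\sum_{m,n}\alpha_{mn}|u_{mn}\rangle\langle u_{mn}|=\sum_s|s\rangle\langle s|\otimes\sum_{m,n}\beta^s_{mn}|g^s_{mn}\rangle\langle g^s_{mn}| ,$$
where $\alpha_{mn}=c_{(l,m,n)b|yy}$ and $\beta^s_{mn}=c_{(l+s(y-x),m,n)b|xy}$.

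The right side commutes with $Z\otimes I$. Hence $(\alpha_{0n}-\alpha_{1n'})\langle u_{0n}|Z\otimes I|u_{1n'}\rangle=0$, and by (ii) all $\alpha_{mn}$ have a common value $c_y(l,r)$. The left side is then $c_y(l,r)$ times the identity. By (i), every $\beta^s_{mn}$ equals $c_y(l,r)$.

*Step 2: the coefficients do not depend on $r$.* Define
$$\mathcal E_{l|y}(\omega)=\sum_rc_y(l,r)V_r\,\omega\, V_r .$$
Each Pauli matrix is an eigenvector of this map. Apply (2) to $a=(j,0,0)$ and Alice's setting $x$, comparing Bob's settings $x$ and $y\ne x$. By (iii),
$$\mathsf H_x\mathcal E_{j|x}(\rho)\mathsf H_x=\mathsf H_y\Big[\tfrac58\mathcal E_{j|y}(|0\rangle\langle0|)+\tfrac38\mathcal E_{j+x-y|y}(|1\rangle\langle1|)\Big]\mathsf H_y .\tag{A1}$$
The bracket lies in the span of $I$ and $Z$.

Choose $y=1$ if $x=0$, and $y=0$ otherwise. Exactly one of $\mathsf H_x,\mathsf H_y$ is then a Hadamard gate, so $\mathcal E_{j|x}(\rho)$ lies in the span of $I$ and $X$. All three Bloch components of $\rho$ are nonzero. Therefore $\mathcal E_{j|x}(Y)=\mathcal E_{j|x}(Z)=0$ for all $j,x$.

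It follows that the bracket in (A1) is a multiple of $I$, so $\mathcal E_{j|x}(X)=0$ as well. The vanishing of these three eigenvalues means that the four numbers $c_x(j,r)$ have a common value $c_x(j)$.

*Step 3: the coefficients are constant.* The trace of (A1) gives
$$c_x(j)=\tfrac58c_y(j)+\tfrac38c_y(j+x-y).$$
By Lemma 9, $\sigma'$ is a multiple of $\Sigma_K$. This proves the claims about branches and the key.

Let $Q_{ab|xy}$ project onto the kernel of $\sigma_{ab|xy}$. The linear functional $\sum_{a,b,x,y}\mathrm{Tr}(Q_{ab|xy}\sigma'_{ab|xy})$ is nonnegative on asymmetric no-signaling channel assemblages. By the above and normalization, it vanishes only at $\Sigma_K$, which is therefore exposed.

Finally, the terms of a local model would be branches, hence multiples of $\Sigma_K$. All entries of $\Sigma_K$ would then be proportional to one operator, contrary to (3). ∎

## Appendix B: Proof of Theorem 4

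Let $\tau'$ be a branch. Each of its entries is a multiple of the corresponding entry of (5). In particular, the labels agree when $x=y$.

Fix $y$ and $b=(l,r,w)$. By (6), the operator
$$\omega_{b|y}=W_{r|y}^\dagger\Big(\sum_a\tau'_{ab|xy}\Big)W_{r|y}\tag{B1}$$
does not depend on $x$. Taking $x=y$ shows that it is diagonal in the basis $f^w$. Taking $x\neq y$ shows that it is diagonal in the computational basis. The Bloch axes of these bases are not parallel, so $\omega_{b|y}$ is a multiple of $I$.

For $x\ne y$, the $|0\rangle\langle0|$ part of (B1) comes from Alice's label $l$, and the $|1\rangle\langle1|$ part comes from her label $l+y-x$. Each part thus carries half of the trace.

Put $p_y(l)=\sum_{r,w}\mathrm{Tr}\,\omega_{(l,r,w)|y}$. Compute the total trace belonging to Alice's label $j$ and setting $x$, first with Bob's setting $x$ and then with $y\ne x$. By (6),
$$p_x(j)=\tfrac12p_y(j)+\tfrac12p_y(j+x-y).$$
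Lemma 9 shows that $p$ is constant, so the key is uniform in this branch. In the trusted-input reading this holds for every input state, because each $\omega_{b|y}$ is a multiple of $I$. ∎

For a conference key, share the first two registers among all parties in the state $(2K)^{-1/2}\sum_{j,s}|j,s\rangle\otimes\dots\otimes|j,s\rangle$. Each additional party uses Bob's setting $y$ and measures in the basis $T_{l'|y}|\pm\rangle$. It obtains $l'=l$. Up to normalization, its sign only changes $W_{r|y}$ in (5) by a right factor $I$ or $Z$. The proof applies unchanged when these signs are counted as part of $b$.

## Appendix C: Proof of Theorem 5

Fix the transcript. For any no-signaling correlation $P'$, the probability of this transcript together with output bits $k,k'$ in the two laboratories has the form
$$\sum_{\mathbf a,\mathbf x}\alpha_k(\mathbf a,\mathbf x)\,\beta_{k'}(\mathbf a,\mathbf x)\,P'(\mathbf a|\mathbf x).\tag{C1}$$
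Here $\alpha_k\ge0$ is the probability, over the first laboratory's private randomness, that it chooses the given settings, sends the given messages and outputs $k$, when it receives the given outcomes and messages. It depends only on that laboratory's part of $\mathbf a,\mathbf x$. The factor $\beta_{k'}\geq0$ is the corresponding probability for all remaining laboratories.

Formula (C1) holds for adaptive queries because, by no-signaling, the successive conditional probabilities of the outcomes multiply to $P'(\mathbf a|\mathbf x)$. Unused devices can be queried at the end.

Weighting the POVM elements by $\alpha_k$ and $\beta_{k'}$ gives bounded positive operators $A_k$ and $B_{k'}$ with
$$[A_k,B_{k'}]=0,\qquad A_kB_{k'}=\sum_{\mathbf a,\mathbf x}\alpha_k\beta_{k'}M_{\mathbf a|\mathbf x}.$$
By assumption, $p_k=\langle\psi|A_kB_k|\psi\rangle>0$ for $k=0,1$. The bits always agree and $A_0B_1$ is positive, so $A_0B_1|\psi\rangle=0$. Define
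$$|\xi_k\rangle=\frac{A_kB_k|\psi\rangle}{p_k},\qquad|\varphi\rangle=|\xi_0\rangle-|\xi_1\rangle .$$
Then $\langle\psi|\xi_k\rangle=1$ and $\langle\varphi|\psi\rangle=0$.

We claim that $\varphi\neq0$. Let $\Pi_A$ and $\Pi_B$ be the support projectors of $A_0$ and $B_1$, which commute. From $A_0B_1|\psi\rangle=0$ we get $B_1\Pi_A|\psi\rangle=\Pi_AB_1|\psi\rangle=0$, and hence $\Pi_A\Pi_B|\psi\rangle=0$. If $\xi_0=\xi_1$, this vector lies in the ranges of both $A_0$ and $B_1$. Then
$$1=\langle\psi|\xi_0\rangle=\langle\psi|\Pi_A\Pi_B|\xi_0\rangle=0,$$
a contradiction.

Now set
$$P_\pm(\mathbf a|\mathbf x)=P(\mathbf a|\mathbf x)\pm\eta\,\mathrm{Re}\langle\varphi|M_{\mathbf a|\mathbf x}|\psi\rangle .$$
These families are no-signaling because each POVM sums to the identity. They are normalized because $\langle\varphi|\psi\rangle=0$. If $P(\mathbf a|\mathbf x)=0$, then $M_{\mathbf a|\mathbf x}|\psi\rangle=0$ and the added term vanishes. There are finitely many other entries, so $P_\pm\ge0$ for small $\eta>0$.

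By (C1), the probability under $P_\pm$ of the transcript with common bit $k$ is
$$p_k^\pm=p_k\big(1\pm\eta\,\mathrm{Re}\langle\varphi|\xi_k\rangle\big),$$
which is positive for small $\eta$. Hence
$$\frac{p_0^\pm}{p_0}-\frac{p_1^\pm}{p_1}=\pm\eta\|\varphi\|^2 ,$$
and therefore $p_0^+/p_1^+>p_0/p_1>p_0^-/p_1^-$. ∎

## Appendix D: Proofs of Theorem 7 and Corollary 8

Let $\Pi_{ab|xy}$ project onto the kernel of the ideal operator (5). Consider any positive family $\tau'$ obeying (6). Its weight $t=\sum_{a,b}\mathrm{Tr}\,\tau'_{ab|xy}$ does not depend on the settings. Define $\omega_{b|y}$ and $p_y(l)$ as in Appendix B, and put
$$q_y(l,s)=\sum_{r,w}\langle s|\omega_{(l,r,w)|y}|s\rangle,$$
$$\varepsilon_{xy}(l)=\sum_{a,r,w}\mathrm{Tr}\big(\Pi_{a(l,r,w)|xy}\,\tau'_{a(l,r,w)|xy}\big),\qquad\varepsilon_{xy}=\sum_l\varepsilon_{xy}(l).$$

*Step 1: balance of the qubit.* We claim that, for $x\ne y$,
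$$\big|q_y(l,s)-\tfrac12p_y(l)\big|\le\gamma_{xy}(l):=\tfrac2{\sqrt3}\sqrt{p_y(l)}\Big(\sqrt{\varepsilon_{yy}(l)}+\sqrt{\varepsilon_{xy}(l)}\Big).\tag{D1}$$

Write a positive qubit operator as $\omega=\frac12(\mathrm{Tr}(\omega)I+v_1X+v_2Y+v_3Z)$. The component of $\mathbf v$ perpendicular to the Bloch axis of a basis $\{\chi,\chi^\perp\}$ has length $2|\langle\chi|\omega|\chi^\perp\rangle|$. By positivity, this is at most $2\sqrt{\mathrm{Tr}(\omega)\,\mathrm{Tr}(\Pi\omega)}$ whenever $\Pi$ is either basis projector or $I$.

Apply this bound to each term of (B1) and use the Cauchy–Schwarz inequality. The perpendicular component of the Bloch vector of $\omega_{b|y}$ then has length at most
$$L_x=2\Big(\mathrm{Tr}(\omega_{b|y})\sum_a\mathrm{Tr}(\Pi_{ab|xy}\tau'_{ab|xy})\Big)^{1/2}.$$
The axis is that of $f^w$ when $x=y$, and the $Z$ axis when $x\ne y$.

The sine of the angle between these axes is at least $\sqrt3/2$. Projecting the $Z$ component perpendicularly to the axis of $f^w$, the triangle inequality gives
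$$\tfrac{\sqrt3}2\,|\mathrm{Tr}(Z\omega_{b|y})|\le L_y+L_x\qquad(x\neq y).$$
Also $|\langle s|\omega|s\rangle-\frac12\mathrm{Tr}\,\omega|=\frac12|\mathrm{Tr}(Z\omega)|$. Summing over $r,w$ with the Cauchy–Schwarz inequality proves (D1).

*Step 2: approximate averaging.* Let $p^A_x(j)$ be the weight of Alice's label $j$ at setting $x$. At settings $(x,x)$, let $\mu_x(j)$ be the weight of the event that exactly one of the two labels equals $j$. Then
$$|p^A_x(j)-p_x(j)|\le\mu_x(j),\qquad\sum_j\mu_x(j)\le2\varepsilon_{xx}.$$

For $x\ne y$, give the triple $(a,b,s)$ the weight $\langle s|W_{r|y}^\dagger\tau'_{ab|xy}W_{r|y}|s\rangle$, and predict Alice's label to be $l+s(y-x)$. Every $f^w_m$ has two nonzero components, so by (4) and (5) the wrong predictions have total weight $\varepsilon_{xy}$. Let $\nu_{xy}(j)$ be the weight of the event that exactly one of the label and the prediction equals $j$. Then
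$$|p^A_x(j)-q_y(j,0)-q_y(j+x-y,1)|\le\nu_{xy}(j),\qquad\sum_j\nu_{xy}(j)=2\varepsilon_{xy}.$$
Together with (D1), these bounds give
$$\big|p_x(j)-\tfrac12p_y(j)-\tfrac12p_y(j+x-y)\big|\le\mu_x(j)+\nu_{xy}(j)+\gamma_{xy}(j)+\gamma_{xy}(j+x-y).\tag{D2}$$
Denote by $R_x(j)$ the average of the right side over $y\ne x$.

*Step 3: uniformity.* On functions of $(j,x)\in\mathbb Z_K^2$, define
$$(J_0p)_x(j)=\frac1K\sum_yp_y(j),\qquad(J_1p)_x(j)=\frac1K\sum_yp_y(j+x-y).$$
In the coordinates $(j,j+x)$, these operators average over the second and the first coordinate, respectively. They are commuting projections, and $J_0J_1p$ is the constant $t/K$.

The left side of (D2) vanishes for $y=x$, so $|p-\frac12(J_0+J_1)p|\le R$ pointwise. The identity
$$1-J_0J_1=(1+J_0+J_1)\big(1-\tfrac12(J_0+J_1)\big)$$
now gives
$$|p-t/K|\le(1+J_0+J_1)R\quad\text{pointwise.}\tag{D3}$$

*Step 4: summing over branches.* The terms $\mu$ and $\nu$ are linear in $\tau'$. Each $\gamma$ is a positive combination of geometric means of nonnegative linear functions. By the Cauchy–Schwarz inequality, the sum of $R$ over the branches for any $z$ is at most its value $\hat R$ for the actual devices $\hat\tau$. Thus (D3) yields, at every point $(j,x)$,
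$$\max_z\sum_e\big|p^{e|z}-t^{e|z}/K\big|\le(1+J_0+J_1)\hat R .\tag{D4}$$

For $\hat\tau$, let $\varepsilon_=$ and $\varepsilon_{\ne}$ be the averages of $\varepsilon_{xy}$ over equal and unequal settings. Put $\varepsilon=(\varepsilon_=+\varepsilon_{\ne})/2\le1$. Using $\sum_lp_y(l)=1$, the Cauchy–Schwarz inequality and concavity of the square root, we find
$$\frac1K\sum_{x,j}\hat R_x(j)\le2\varepsilon_=+2\varepsilon_{\ne}+\tfrac4{\sqrt3}\big(\sqrt{\varepsilon_=}+\sqrt{\varepsilon_{\ne}}\big)\le4\varepsilon+\tfrac8{\sqrt3}\sqrt\varepsilon .$$

In a key round the labels differ with probability at most $\varepsilon_=\le2\varepsilon$. The terms with $j\ne l$ therefore contribute at most $\varepsilon$ to $\Delta$. Replacing $P(l,l,e|x,z)$ by $p^{e|z}_x(l)$ in the remaining terms costs at most another $\varepsilon$. Since $J_0$ and $J_1$ preserve sums, (D4) gives
$$\Delta\le2\varepsilon+\tfrac32\Big(4\varepsilon+\tfrac8{\sqrt3}\sqrt\varepsilon\Big)\le(8+4\sqrt3)\sqrt\varepsilon\le15\sqrt\varepsilon .$$

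The set (7) contains the computational basis and both bases $f^w$. It is invariant under the Pauli gates, the Hadamard gate and transposition. Hence every rank-one $\Pi_{ab|xy}$ is the transpose of a test state. That state is chosen with probability $1/12$, and the outcomes $(a,b)$ then fail the test. If $\Pi_{ab|xy}=I$, these outcomes fail for every input. It follows that $f\ge\varepsilon/6$, so $\Delta\le15\sqrt{6f}\le37\sqrt f$.

To see that the exponent is optimal, take $K$ even and a small $\eta>0$. Let the eavesdropper replace the state of the two $\mathbb C^K$ registers by
$$K^{-1/2}\sum_j\big(\cos\eta\pm(-1)^j\sin\eta\big)|j\rangle|j\rangle,$$
with a uniformly random sign that she keeps. The effect describing failure annihilates the ideal state, so $f\le\sin^2\eta$. For even $x$, the key has distribution $(1\pm(-1)^j\sin2\eta)/K$. Hence $\Delta\ge\frac14\sin2\eta$. This completes the proof of Theorem 7. ∎

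For Corollary 8, let $h$ range over records of $0,\dots,N-1$ passed tests. Let $P(h)$ be the probability of $h$ in a run consisting only of tests, and let $f_h$ be the conditional probability that the next test fails. Then $\sum_hP(h)\le N$. Also $\sum_hP(h)f_h\le1$, because a run has at most one first failure.

Aborted runs are identical in the real and ideal protocols. The key round follows the record $h$ with probability $P(h)/N$. By Theorem 7 and the Cauchy–Schwarz inequality, the distinguishing advantage is at most
$$\frac{37}N\sum_hP(h)\sqrt{f_h}\le\frac{37}N\Big(\sum_hP(h)\Big)^{1/2}\Big(\sum_hP(h)f_h\Big)^{1/2}\le\frac{37}{\sqrt N}.\qquad∎$$
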